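# Complete intersection toric ideals can be recognized in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic polynomial-time algorithm that decides whether the toric ideal of an arbitrary nonnegative integer matrix, with entries written in binary, is a complete intersection. If it is, the algorithm returns a minimal set of generators. The problem was known to be in NP, and to be in P for incidence matrices of graphs. We also prove that the feasibility problem $Ax=b,\ x\in\mathbb N^n$ is solvable in polynomial time whenever the toric ideal of $A$ is a complete intersection. Both results hold for all positive lattice ideals.

## 1. Introduction

Let $K$ be a field. A lattice $L\subseteq\mathbb Z^n$ is *positive* if $L\cap\mathbb N^n=\{0\}$. Its lattice ideal is
$$I_L=(x^{u^+}-x^{u^-}:u\in L)\subseteq K[x_1,\dots,x_n],$$
where $u^+$ and $u^-$ are the positive and negative parts of $u$. This ideal has height $\operatorname{rank}L$. It is a *complete intersection* if it can be generated by that many elements.

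If $A$ is a nonnegative integer matrix with nonzero columns, then $\ker_{\mathbb Z}A$ is positive, and its lattice ideal is the toric ideal $I_A$.

### Previous results

Complete intersections were characterized as iterated gluings by Delorme [De] for numerical semigroups, by Fischer, Morris and Shapiro [FMS1] for affine semigroups, and by Morales and Thoma [MT] for positive lattices. A proposed generating set can be checked in polynomial time [FS, FMS2], and recognition is in NP [FMS1, SSS]. These results do not show how to find the gluings efficiently.

There are recognition algorithms for monomial curves [De, BGS] and for simplicial toric ideals [BG]. They rely on subroutines such as semigroup membership, which is NP-complete in general.

Polynomial time was achieved by Bermejo, García-Marco and Reyes [BGR] when $A$ is the incidence matrix of a simple graph. To my knowledge, no polynomial-time algorithm was known in general, even for matrices with one row.

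### New results

All integers are written in binary, and no parameter is assumed fixed.

**Theorem 1.** *There is a deterministic polynomial-time algorithm that, given a basis of a positive lattice $L$, decides whether $I_L$ is a complete intersection. If it is, the algorithm returns a minimal set of binomial generators. In particular, this holds for $I_A$, given $A$.*

**Theorem 2.** *There is a deterministic polynomial-time algorithm that, given $u\in\mathbb Z^n$ and a basis of a positive lattice $L$ such that $I_L$ is a complete intersection, finds a point of $(u+L)\cap\mathbb N^n$ or reports that none exists. In particular, $Ax=b,\ x\in\mathbb N^n$ can be solved in polynomial time whenever $I_A$ is a complete intersection.*

Theorem 1 extends the algorithmic theorem of [BGR] from graphs to all toric ideals $I_A$, including those of hypergraphs and numerical semigroups.

The degrees of the generators determine the Hilbert series of a complete intersection. For a numerical semigroup, they therefore determine the Frobenius number. So the Frobenius number, which is NP-hard to compute in general [RA], is computable in polynomial time for complete intersections.

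Theorem 2 does not extend from feasibility to optimization unless P = NP. The ideal of $A=(1,a_2,\dots,a_n)$ is always a complete intersection, and minimizing $\sum x_i$ subject to $Ax=b,\ x\in\mathbb N^n$ is the NP-hard change-making problem [Lu].

### Method and credits

Section 3 solves the membership problem when generators are already known, using a general theorem on monotone constraints indexed by a tree. Its proof adapts three ideas:

- Clarkson's reweighting method [Cl];
- the balanced queries of Chen, Li and Yannakakis [CLY1];
- the use of a slow but query-efficient algorithm on small blocks, as in recent work on contraction maps [FH, CLY2].

Section 4 finds the generators when $L$ has rank $n-1$. It builds on Delorme's idea of merging blocks whose least outgoing degrees agree [De], but learns these degrees over several rounds instead of computing them directly.

Sections 5 and 6 reduce the general case to rank $n-1$. Enlarging a complete intersection lattice is an idea of Eto [Et]. Here we must do it without knowing the generators.

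We use the standard polynomial-time algorithms for linear programming and for Hermite and Smith normal forms [Sch]. No attempt is made to optimize exponents.

## 2. Dominating bases

Let $E=\{1,\dots,n\}$. A vector *lies in* $X\subseteq E$ if its support is contained in $X$. We write $u_X$ for $u$ with the coordinates outside $X$ set to zero. For a lattice or subspace $L$, we write $L_X$ for the set of its vectors that lie in $X$.

We call elements of $\mathbb N^E$ *monomials*, and we call $u^+$ and $u^-$ the *sides* of $u$.

A subspace of $\mathbb Q^E$ is *positive* if it contains no nonzero nonnegative vector. For a positive lattice or subspace, linear programming gives a vector $w\in\mathbb Z_{>0}^E$ orthogonal to it. We call $w(u)=\sum w_iu_i$ the *weight* of $u$.

A vector is *mixed on $X$* if it has both a positive and a negative coordinate in $X$. A family $B$ of vectors is *dominating* if every member is mixed on $E$ and, for every nonempty $X\subseteq E$, fewer than $|X|$ members are mixed on $X$. This is the usual notion of a mixed dominating matrix. We use two published facts.

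**(F1)** [FS, MT] For a positive lattice $L$, the ideal $I_L$ is a complete intersection if and only if $L$ has a dominating basis. For any such basis $B$, the binomials $x^{b^+}-x^{b^-}$ with $b\in B$ minimally generate $I_L$.

**(F2)** [FMS1] If $B$ is dominating and $|E|\ge2$, there is a partition $E=X\sqcup Y$ into nonempty sets such that every member of $B$ lies in $X$ or in $Y$, with at most one exception. For the exceptional member $b$, the side $b^+$ lies in $X$ and the side $b^-$ lies in $Y$.

Iterating (F2) gives a *tree for $B$*. This is a rooted full binary tree with leaf set $E$, in which the members of $B$ are attached to distinct internal nodes. If $b_v$ is attached to $v$, then $b_v^+$ lies in the left subtree of $v$ and $b_v^-$ lies in the right subtree.

Conversely, a family of mixed vectors that has such a tree is dominating. Indeed, exactly $|X|-1$ nodes have an element of $X$ in each of their two subtrees.

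A tree for a given $B$ can be found in polynomial time. At each step, try each possible exception (or none), and inspect the connected components of the hypergraph formed by the supports of the other members.

**Lemma 2.1.** *Let $B$ be a dominating family contained in a positive subspace.*

1. *$B$ is linearly independent.*
2. *If $B$ is integral, any two monomials whose difference belongs to $\mathbb ZB$ are joined by a walk in $\mathbb N^E$ with steps in $\pm B$.*

*Proof.* Induct on $|E|$, using (F2). Write a linear combination of $B$ as $u=u'+u''+zb$. Here $u'$ and $u''$ are combinations of the members lying in $X$ and $Y$ respectively, and the last term is absent if there is no exception. Then $w(u_X)=z\,w(b^+)$. So $u=0$ forces $z=0$ and $u'=u''=0$, which proves (1).

For (2), write $\alpha-\alpha'=u'+u''+zb$. By symmetry, assume $z\ge0$. By induction, walk from $\alpha_X$ to $\alpha'_X+zb^+$ in the coordinates of $X$. Subtract $b$ a total of $z$ times. Finally, walk from $\alpha_Y+zb^-$ to $\alpha'_Y$ in the coordinates of $Y$. ∎

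Each step of such a walk removes one side of a member of $B$ from the current monomial and adds the other side.

## 3. Monotone systems on trees

A *tree system* consists of a rooted full binary tree with $\ell$ leaves, a variable $z_v$ with a finite nonempty domain $D_v\subseteq\mathbb Z$ at each internal node $v$, and a predicate $P_i(z)$ at each leaf $i$.

We say that larger values of $z_v$ *favor* the left subtree of $v$ and that smaller values favor the right subtree. Write $z\le_i z'$ if, at every ancestor $v$ of $i$, the value $z'_v$ is at least as favorable to $i$ as $z_v$. The predicates must be monotone:
$$P_i(z)\ \text{ and }\ z\le_i z'\quad\Longrightarrow\quad P_i(z').$$
In particular, $P_i$ depends only on the variables at ancestors of $i$.

A *solution* is an assignment satisfying every predicate. A system is *feasible* if it has a solution. A *subsystem* is obtained by choosing a subtree and fixing the variables above it.

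**Theorem 3.1.** *For a tree system whose domains are intervals of size at most $N\ge2$, one can find a solution or establish infeasibility in deterministic time polynomial in $\ell$ and $\log N$, counting a predicate evaluation as one step.*

Only the order of a domain matters, so we identify a domain with $\{1,\dots,|D_v|\}$ whenever convenient.

### Certificates of infeasibility

For every internal node $v$, choose consecutive elements $p_v<q_v$ of $D_v\cup\{-\infty,+\infty\}$. The *corner* $c^i$ of a leaf $i$ assigns a value to each ancestor $v$ of $i$. This value is $p_v$ if $i$ is in the left subtree of $v$, and $q_v$ otherwise.

The chosen pairs form a *barrier* if $P_i(c^i)$ is false whenever all entries of $c^i$ are finite.

**Lemma 3.2.**

1. *Given a barrier and an integer assignment $z$ with $z_v\notin(p_v,q_v)$ for all $v$, there is a finite corner $c^i$ with $z\le_i c^i$.*
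2. *Every infeasible system has a barrier. If the domains have size at most $N$, a solution or a barrier can be found with at most $2\ell N$ feasibility tests of subsystems.*

*Proof.* For (1), descend from the root, going left if $z_v\le p_v$ and right if $z_v\ge q_v$. The leaf reached has the required property.

For (2), the case of one leaf is immediate. Otherwise, test both subtrees for every value at the root $v$. If both are feasible for some value, fix that value and recurse to find a solution.

If not, let $p_v$ be the largest value for which the left subsystem is infeasible, or $-\infty$ if there is none. Let $q_v$ be its successor. If $q_v$ is finite, the left subsystem is feasible there, so the right one is not. Recursively construct barriers on the left with $z_v=p_v$ and on the right with $z_v=q_v$. Below an infinite value, choose the pairs arbitrarily. ∎

### Shrinking the domains

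**Lemma 3.3.** *A system with $\ell$ leaves and domains of size at most $N$ can be solved by $O(\ell\log N)$ calls to a routine that returns a solution or a barrier for a restriction to domains of size at most $2\ell$. The additional time is polynomial in $\ell$ and $\log N$.*

*Proof.* Give every element of every domain mass $1$. Let $W_v$ denote the current total mass of $D_v$.

In each round, restrict $D_v$ to the following points: for $j=1,\dots,2\ell$, take the first point at which the cumulative mass reaches $jW_v/(2\ell)$. Every open gap of the restricted domain, including the two unbounded gaps, has mass at most $W_v/(2\ell)$.

Call the routine. If it returns a solution, stop. If it returns a barrier, double the mass of every element of $D_v\cap(p_v,q_v)$, for every $v$.

Suppose the original system has a solution $z^*$. By Lemma 3.2(1) and monotonicity, every barrier returned satisfies $z_v^*\in(p_v,q_v)$ for some $v$. Thus the product of the masses of the $z_v^*$ at least doubles in each unsuccessful round. After $t$ such rounds,
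$$2^t\le\prod_vW_v\le N^\ell\Bigl(1+\frac1{2\ell}\Bigr)^{\ell t}\le N^\ell e^{t/2}.$$
Hence $t<6\ell\ln N$. If this many rounds pass without a solution, we report infeasibility.

After $t$ rounds, each mass function is a step function with $O(t)$ pieces and values at most $2^t$. All the bookkeeping therefore takes polynomial time. ∎

### Solving small systems with few queries

**Lemma 3.4.** *Let $k\ge2$. Feasibility of a system with at most $k$ leaves and domains of size at most $N$ can be decided with $k^{O(1)}\log N$ predicate evaluations and $k^{O(k)}(\log N)^{O(1)}$ additional time.*

*Proof.* By Lemmas 3.3 and 3.2(2), it suffices to treat domains of size at most $2k$.

Maintain an explicit set $\Omega$ of assignments that contains every solution. Initially it contains all assignments, so $|\Omega|\le(2k)^k$. While $\Omega$ is nonempty, consider the auxiliary monotone predicates
$$Q_i(z):\qquad \bigl|\{y\in\Omega:y\le_i z\}\bigr|\ge|\Omega|/k.$$
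The auxiliary system has no barrier. Otherwise, Lemma 3.2(1) would cover $\Omega$ by at most $k$ sets, each of size less than $|\Omega|/k$. So the auxiliary system has a solution $z$, which we find by exhaustive search.

Evaluate all $P_i(z)$. If they all hold, stop. If $P_i(z)$ fails, delete from $\Omega$ every $y\le_i z$. This removes no solution, and it removes at least a $1/k$ fraction of $\Omega$. The process ends after $O(k^2\log k)$ rounds. ∎

### Proof of Theorem 3.1

Assume $\ell\ge2$. By Lemmas 3.3 and 3.2(2), it suffices to decide feasibility in time $\ell^{O(1)}$ for systems with at most $\ell$ leaves and domains of size at most $2\ell$. Fix
$$k=2+\bigl\lfloor\sqrt{\log_2\ell}\bigr\rfloor$$
throughout the recursion. Then $\log_2(2\ell)\le k^2$ and $k^k=\ell^{O(1)}$.

Consider a subsystem with $m$ leaves. If $m\le k$, apply Lemma 3.4. Otherwise, call a node *large* if its subtree has more than $m/k$ leaves, and *small* otherwise. The root is large and all leaves are small. A large node is a *fork*, a *link*, or a *terminal* according as it has two, one, or no large children. There are fewer than $k$ terminals.

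**The reduced system.** Keep the large nodes and suppress the links. This gives a full binary tree whose internal nodes are the forks and whose leaves are the terminals.

For a terminal $t$, define a predicate $R_t$ of the fork variables by descending from the root to $t$ as follows.

- At a link $v$, consider the values of $z_v$ for which the subsystem at its small child is feasible. If there are none, return false. Otherwise, fix the one most favorable to its large child.
- At $t$, return true if some value of $z_t$ makes the subsystems at both children feasible, and false otherwise.

By binary search, one evaluation uses $O(\log\ell)$ recursive feasibility tests at each small child encountered.

**Correctness.** Suppose $y$ assigns values to the proper ancestors of $t$ so that the small child of every link on this path is feasible. Suppose the given fork values are at least as favorable to $t$ as those of $y$. We claim that the descent reaches $t$ and chooses values at least as favorable to $t$ as those of $y$.

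This follows by induction along the path. A change above a link $v$ that favors $t$ favors every leaf below $v$. So the value $y_v$ remains available at $v$, and the descent chooses a value at least as favorable to $t$.

The claim shows that $R_t$ is monotone. It also shows that a solution of the subsystem restricts to a solution of the reduced system.

Conversely, the value chosen at a link depends only on the values above it. So the descents to different terminals agree on their common links, and any solution of the reduced system extends to a solution of the subsystem. We may therefore decide feasibility by applying Lemma 3.4 to the reduced system.

**Running time.** Since $\log_2(2\ell)\le k^2$, one call tests each maximal small subtree at most $k^c$ times, for an absolute constant $c$. Its other work takes time $k^{O(k)}\ell^{O(1)}=\ell^{O(1)}$.

The subtrees occurring at recursion depth $j$ have at most $\ell/k^j$ leaves, so $j\le\log_k\ell$. They are pairwise disjoint, and each is tested at most $k^{cj}\le\ell^c$ times. Thus there are $O(\ell^{c+1}\log\ell)$ calls in all. ∎

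**Corollary 3.5.** *Given a dominating basis $B$ of a positive lattice $L$ and a vector $u\in\mathbb Z^E$, one can find a monomial in $u+L$, or establish that none exists, in polynomial time.*

*Proof.* Compute a tree for $B$. We seek integers $z_v$ such that
$$x=u+\sum_vz_vb_v\ge0.$$
Nodes with no attached vector receive the domain $\{0\}$. The sign pattern of the $b_v$ says exactly that the predicates $P_i:\ x_i\ge0$ are monotone.

Any solution satisfies $w(x)=w(u)$, and hence $0\le x_i\le w(u)$. Since $B$ is independent, Cramer's rule bounds every $|z_v|$ by a computable integer of polynomial bit length. Apply Theorem 3.1. ∎

## 4. Lattices of rank $n-1$

**Theorem 4.1.** *Given a positive lattice $L\subseteq\mathbb Z^E$ of rank $n-1$, one can find a dominating basis of $L$, or establish that none exists, in polynomial time.*

In this section $L$ spans $w^\perp$, so $L_T$ has rank $|T|-1$ for every nonempty $T\subseteq E$.

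The *degree* of a monomial is its class in $\mathbb Z^E/L$. The degree of $b\in L$ is the common degree of its two sides. We order degrees totally: first by weight, and then lexicographically by their canonical representatives under Hermite reduction.

A degree $s$ *leaves* $T$ if some monomial of degree $s$ lies in $T$ and another does not. For $\emptyset\ne T\ne E$, let $\mu(T)$ be the least degree that leaves $T$. Such a degree exists because, for $i\in T$ and $j\notin T$, a positive multiple of $w_je_i-w_ie_j$ belongs to $L$.

### A hierarchy

Suppose in this subsection that $L$ has a dominating basis $B$. Call $T$ *tight* if exactly $|T|-1$ members of $B$ lie in $T$. These members then form a basis of $L_T$, because they span it rationally and are part of a basis of $L$.

**Lemma 4.2.** *Let $\Pi$ be a partition of $E$ into at least two tight sets. There are a degree $s$ and distinct parts $T_1,\dots,T_k$, with $k\ge2$, such that:*

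1. *every monomial of degree $s$ lies in one of the $T_j$;*
2. *$\mu(T_j)=s$ for every $j$;*
3. *there are $k-1$ members of $B$ of degree $s$, each having its sides in two different $T_j$, that form a spanning tree on $\{T_1,\dots,T_k\}$.*

*In particular, $T_1\cup\dots\cup T_k$ is tight.*

*Proof.* Call a member of $B$ *outer* if it lies in no part. There are $|\Pi|-1$ outer members. None is mixed on a part $T$, since $|T|-1$ other members already are. Consequently, if one side of an outer member lies in $T$, then the other side is disjoint from $T$, and the degree of this member leaves $T$.

Consider a step $\alpha\to\alpha'$ between monomials of degree $\mu(T)$, where $\alpha$ lies in $T$ and $\alpha'$ does not. It replaces a side $\beta\le\alpha$ of an outer member $b$ by the other side. The degree of $b$ leaves $T$, so minimality of $\mu(T)$ gives $w(\beta)\ge w(\alpha)$. Hence $\beta=\alpha$. We have shown:

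$(*)$ *The endpoints of any such step are the two sides of an outer member of degree $\mu(T)$.*

By Lemma 2.1(2), at least one such step exists for each part $T$.

There are more parts than outer members. So, for some degree $s$, the number $k$ of parts with $\mu(T)=s$ exceeds the number $r$ of outer members of degree $s$. Call these parts $T_1,\dots,T_k$. By the preceding paragraph, $r\ge1$, so $k\ge2$.

Divide the monomials of degree $s$ into the nonempty classes $F_j$ of those lying in $T_j$, and a remaining class $F_0$. The graph of steps on these monomials is connected by Lemma 2.1(2). By $(*)$, at most $r\le k-1$ of its edges join different classes. Therefore $F_0$ is empty, and these edges form a spanning tree on $F_1,\dots,F_k$. ∎

Start from the singletons and repeatedly merge the parts given by Lemma 4.2. The sets obtained form a rooted tree $\mathcal H$ with root $E$. Each nonsingleton $H\in\mathcal H$ is formed from its children at some degree $s_H$.

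The degrees $s_H$ are pairwise distinct. Indeed, once $H$ has been formed, all monomials of degree $s_H$ lie in a single part, so this degree cannot be used again.

### Gluing two sets

The subroutine $\operatorname{Glue}(T,U)$ takes disjoint nonempty sets $T,U$, together with dominating bases of $L_T$ and $L_U$.

It first computes the rank-one group $L_{T\cup U}/(L_T\oplus L_U)$. If this group is not cyclic, it returns nothing. Otherwise, it chooses a representative $u$ of a generator with $w(u_T)>0$. This is possible because $u\mapsto w(u_T)$ is a nonzero homomorphism on the quotient. Using Corollary 3.5, it then searches for monomials
$$\alpha\in u_T+L_T,\qquad \beta\in-u_U+L_U,$$
and returns them if both exist.

**Lemma 4.3.** *Suppose that $T,U$ are disjoint and tight for a dominating basis $B$ of $L$, and that some $b\in B$ has one side in $T$ and the other in $U$. Then $\operatorname{Glue}(T,U)$ returns monomials of the same degree as $b$, lying in $T$ and $U$ respectively.*

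*Proof.* The set $T\cup U$ is tight, so $b$ generates the quotient. Choose its sign so that $b^+$ lies in $T$. Then $u\equiv b$ modulo $L_T\oplus L_U$. The two cosets searched therefore contain $b^+$ and $b^-$ respectively. ∎

### The algorithm

We maintain a finite set $\mathcal P$ of nonzero monomials. Define $\mu_{\mathcal P}(T)$ in the same way as $\mu(T)$, but using only monomials in $\mathcal P$. Its value is $\infty$ if there is no suitable pair. Thus $\mu_{\mathcal P}(T)\ge\mu(T)$.

Start with $\mathcal P=\emptyset$, and perform the following round $n$ times.

**Step 1.** Reset the partition to singletons, and store the empty basis for each part. Look for a degree $s$ and distinct parts $T_1,\dots,T_k$, with $k\ge2$, such that:

- **(a)** every member of $\mathcal P$ of degree $s$ lies in some $T_j$, and at least one such member $\alpha_j$ lies in each $T_j$;
- **(b)** $\mu_{\mathcal P}(T_j)=s$ for all $j$;
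- **(c)** the stored bases of the $L_{T_j}$, together with $\alpha_1-\alpha_2,\dots,\alpha_1-\alpha_k$, form a basis of $L_{T_1\cup\dots\cup T_k}$.

If they exist, merge these parts and store the basis in (c). Repeat until no merge is possible.

**Step 2.** If $E$ is a part, return its stored basis.

**Step 3.** Run Glue on every pair of disjoint sets that were parts at any moments of Step 1. Add the returned monomials to $\mathcal P$.

If no basis is returned in $n$ rounds, report that none exists.

### Proof of Theorem 4.1

**Soundness.** Every stored basis is dominating. To obtain a tree for the basis in (c), attach the trees for $T_2,\dots,T_k$ successively on the right of the tree for $T_1$. Label the new nodes by $\alpha_1-\alpha_2,\dots,\alpha_1-\alpha_k$.

**Running time.** Fewer than $2n$ sets occur as parts in a round, so $|\mathcal P|=O(n^3)$. Only degrees occurring in $\mathcal P$ need to be tried. Each determines the possible parts in (a), and condition (c) does not depend on the choice of the $\alpha_j$.

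In Glue, the vector $u$ is computed from the original input and the sets $T,U$ alone. The returned monomials have weight $w(u_T)$. So all stored vectors have polynomial bit length, with a bound independent of the round.

**Completeness.** Suppose $L$ has a dominating basis $B$, and fix a hierarchy $\mathcal H$ as above. Call a nonsingleton $H\in\mathcal H$ *witnessed* if, for each child $T$ of $H$, the set $\mathcal P$ contains a monomial of degree $s_H$ lying in $T$. In that case,
$$\mu_{\mathcal P}(T)=\mu(T)=s_H\qquad\text{for every child }T\text{ of }H.\tag{1}$$

*Claim. If $H$ and all its nonsingleton descendants are witnessed, then Step 1 creates $H$, regardless of the choices it makes.*

We first show that, until $H$ is created, every part meeting $H$ is a proper descendant of $H$. This is true initially. Consider a merge involving such a part $T$, and let $H'$ be the parent of $T$. By (b) and (1), the merge has degree $s_{H'}$.

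Every part in this merge contains a monomial of that degree. By Lemma 4.2(1), it meets $H'$, so it is a proper descendant of $H$. By (1) and the distinctness of the degrees in $\mathcal H$, its parent is $H'$. Conversely, since $H'$ is witnessed, condition (a) forces every child of $H'$ to take part. So the merge creates exactly $H'$, and the invariant is preserved.

Now suppose Step 1 stops before creating $H$. Among the parts meeting $H$, choose one of greatest depth in $\mathcal H$, and let $H'$ be its parent. Then all children $T_1,\dots,T_k$ of $H'$ are current parts. They satisfy (a) and (b) with $s=s_{H'}$.

They also satisfy (c). Indeed, $H'$ is tight, and modulo $\bigoplus_jL_{T_j}$ the spanning-tree members in Lemma 4.2(3) have the form $\pm(\alpha_i-\alpha_j)$. These generate the same group as the vectors $\alpha_1-\alpha_j$. Thus another merge is possible, a contradiction. This proves the claim.

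We finish by induction on $h$, proving the following as long as the algorithm has not returned a basis. In round $h$, every member of $\mathcal H$ of height less than $h$ occurs as a part. After round $h$, every nonsingleton member of height at most $h$ is witnessed.

The first assertion is trivial for singletons, and otherwise follows from the claim and the previous round. The second follows from the first by applying Lemma 4.3 to the edges of the spanning trees in Lemma 4.2(3).

Since $E$ has height at most $n-1$, the algorithm returns a basis by round $n$. ∎

## 5. Dominating bases over $\mathbb Q$

Let $V\subseteq\mathbb Q^E$ be a positive subspace, and let $a_i$ be the image of $e_i$ in $\mathbb Q^E/V$. The weight $w$ descends to this quotient and is positive on every $a_i$. Write $\langle X\rangle$ and $\operatorname{cone}(X)$ for the linear span and the cone generated by $\{a_i:i\in X\}$.

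For a partition $E=X\sqcup Y$ into nonempty sets, the map $u\mapsto\sum_{i\in X}u_ia_i$ induces an isomorphism
$$V/(V_X\oplus V_Y)\cong\langle X\rangle\cap\langle Y\rangle.$$
Call the partition a *split* if this intersection is zero, or is a line spanned by some $\rho\in\operatorname{cone}(X)\cap\operatorname{cone}(Y)$. Equivalently,
$$V=V_X\oplus V_Y\quad\text{or}\quad V=V_X\oplus V_Y\oplus\mathbb Qb,\tag{2}$$
where, in the second case, $b\neq0$, the side $b^+$ lies in $X$, and the side $b^-$ lies in $Y$.

Call $V$ *splittable* if it has a dominating basis over $\mathbb Q$. By (F2), a splittable space with $|E|\ge2$ has a split. The next lemma shows that any split may be used, so no backtracking is needed.

**Lemma 5.1.** *If $V$ is splittable and $(X,Y)$ is a split, then $V_X$ and $V_Y$ are splittable.*

*Proof.* We first show that two operations preserve splittability. Let $B$ be an integral dominating basis of $V$.

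*Projection.* Suppose the coordinate projection of $V$ to $\mathbb Q^{E\setminus Z}$ is positive. Every projected member of $B$ is then zero or mixed. The nonzero ones form a dominating family spanning the projection. By Lemma 2.1(1), they are a basis.

*Deletion.* Suppose $a_y\in\operatorname{cone}(E\setminus\{y\})$. Then some positive multiple of $e_y$ is congruent modulo $\mathbb ZB$ to a monomial lying in $E\setminus\{y\}$. The first step of a walk between them shows that some member of $B$ has a side supported on $\{y\}$. Rescale this member to $r=\beta-e_y$, where $\beta\ge0$ and $\beta_y=0$.

The vectors $b'=b+b_yr$, for the other members $b$ of $B$, form a basis of $V_{E\setminus\{y\}}$. They are mixed by positivity. To check that they are dominating, take a nonempty $S\subseteq E\setminus\{y\}$.

- If $\beta_S=0$, then $b'_S=b_S$. So fewer than $|S|$ of the $b'$ are mixed on $S$.
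- If $\beta_S\ne0$, then $r$ is mixed on $S\cup\{y\}$. Whenever $b'$ is mixed on $S$, the vector $b$ is also mixed on $S\cup\{y\}$. At most $|S|$ members of $B$ are mixed on this set, so again fewer than $|S|$ of the $b'$ are mixed on $S$.

Thus $V_{E\setminus\{y\}}$ is splittable.

Now consider the split. If $V=V_X\oplus V_Y$, project away $Y$ to obtain $V_X$.

Otherwise, let $\rho$ be as in the definition. The cone $\operatorname{cone}(Y)$ is pointed, so it has a facet not containing $\rho$; for a ray, this facet is $\{0\}$. Let $Z\subseteq Y$ index the generators on that facet. Then
$$\langle E\rangle=\langle X\rangle\oplus\langle Z\rangle.$$
Modulo $\langle Z\rangle$, each $a_i$ with $i\in Y\setminus Z$ is a positive multiple of $\rho$.

The projection of $V$ to $\mathbb Q^{E\setminus Z}$ is therefore the space of relations among the $a_i$ with $i\in X$ and some positive multiples of $\rho$. This space is positive, and hence splittable. Since $\rho\in\operatorname{cone}(X)$, we may delete the elements of $Y\setminus Z$ one at a time. What remains is $V_X$. The argument for $V_Y$ is symmetric. ∎

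To find a split, we use the matroid of the vectors $a_i$. In a connected matroid, a *2-separation* is a partition $(X,Y)$ with $|X|,|Y|\ge2$ and $\operatorname{rk}X+\operatorname{rk}Y=\operatorname{rk}E+1$. We need the following standard theorem.

**(F3)** [CE, BC; Ox, §8.3] A connected matroid has a canonical decomposition by 2-sums along a tree with $O(n)$ nodes, computable in polynomial time. Each node is labelled by a circuit, a cocircuit, or a 3-connected matroid. Every 2-separation is either the partition defined by an edge of the tree, or has sides that are unions of branches at a circuit or cocircuit node.

Here the *branches* $K_1,\dots,K_t$ at a node partition $E$ and correspond to the elements of its label $\mathcal N$. Each branch is a single element of $E$ or the set of elements beyond an incident tree edge. The rank formula for 2-sums gives
$$\operatorname{rk}\Bigl(\bigcup_{j\in J}K_j\Bigr)=\sum_{j\in J}(\operatorname{rk}K_j-1)+\operatorname{rk}_{\mathcal N}J.\tag{3}$$

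**Lemma 5.2.** *One can find a split of $V$, or establish that none exists, in polynomial time.*

*Proof.* If the matroid is disconnected, a component gives a split. So assume it is connected. Every split then has a singleton side or is a 2-separation.

A given partition can be tested by linear algebra and linear programming. Test all partitions with a singleton side and all partitions defined by tree edges. Two cases remain.

*Cocircuit nodes.* By (3), the spaces $\langle K_j\rangle$ share a line and are independent modulo that line. Suppose a union of branches $X$ gives a split. Its vector $\rho$ spans the common line. Write
$$\rho=\sum_{K_j\subseteq X}c_j,\qquad c_j\in\operatorname{cone}(K_j).$$
Independence modulo the line forces each $c_j$ to be a multiple of $\rho$, and at least one multiple is positive. For that $j$, the partition $(K_j,E\setminus K_j)$ is a split, and it has already been tested.

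*Circuit nodes.* By (3), any $t-1$ of the spaces $\langle K_j\rangle$ are independent. Up to scale, there is exactly one nontrivial relation $\sum_j\rho_j=0$ with $\rho_j\in\langle K_j\rangle$, and all its terms are nonzero.

Suppose $X=\bigcup_{j\in J}K_j$ gives a split. After rescaling the relation, we have
$$\rho=\sum_{j\in J}\rho_j=-\sum_{j\notin J}\rho_j.$$
Independence gives $\rho_j\in\operatorname{cone}(K_j)$ for $j\in J$, and $-\rho_j\in\operatorname{cone}(K_j)$ for $j\notin J$. So the partition is determined by the signs of the numbers $w(\rho_j)$. It suffices to test this one partition at each circuit node. ∎

## 6. Proofs of the main theorems

Let $L\ne0$ be a positive lattice and put $V=\mathbb QL$. Apply Lemma 5.2 to $V$, and then recursively to the spaces $V_X$ and $V_Y$ of each split found. Every such space can be computed directly from the input.

If some set with at least two elements has no split, then $V$ is not splittable, by Lemma 5.1. In that case $I_L$ is not a complete intersection, by (F1).

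Otherwise, we obtain a full binary tree with leaf set $E$. The vectors $b$ in (2), attached to the corresponding nodes, form a dominating basis $R$ of $V$.

At each internal node $v$ with no attached vector, choose a leaf $i$ in its left subtree and a leaf $j$ in its right subtree, and attach
$$c_v=w_je_i-w_ie_j.$$
Let $C$ be the family of these vectors. Then $R\cup C$ has a tree, so it is a dominating family of $n-1$ vectors in $w^\perp$. It is independent by Lemma 2.1(1).

Compute an integer matrix $A'$ whose rational kernel is $V$. Let $D$ be the maximum of $w(u^+)$ over the given basis of $L$. Define
$$M=1+2D\max_{i,j}|A'_{ij}|,\qquad L'=L\oplus M\,\mathbb ZC.$$
The lattice $L'$ is positive, has rank $n-1$, and is computable in polynomial time.

**Lemma 6.1.**

1. *If $B$ is a dominating basis of $L$, then $B\cup MC$ is a dominating basis of $L'$.*
2. *If $B'$ is a dominating basis of $L'$, then $B'\cap L$ is a dominating basis of $L$.*

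*Proof.* (1) Only domination needs proof. Suppose that at least $|X|$ members of $B\cup C$ are mixed on some nonempty set $X$. Choose $X$ maximal with this property, and put $F=E\setminus X$.

Every member of $B$ is mixed on $X$ or lies in $F$. Otherwise, adding one coordinate to $X$ would make another member mixed, contradicting maximality.

A member mixed on $X$ has both sides meeting $X$. So a walk that starts at a monomial lying in $F$ can use only members of $B$ lying in $F$. By Lemma 2.1(2) and clearing denominators, every $u\in V$ whose side $u^+$ lies in $F$ is a rational combination of those members.

Applying this to $u$ and $-u$ shows that every vector of $V\setminus V_F$ is mixed on $X$. It also shows that exactly $\dim V_F$ members of $B$ lie in $F$.

At most $\dim V_F$ members of $R$ lie in $F$. Since $|R|=|B|$, at least as many members of $R$ as of $B$ are mixed on $X$. Hence at least $|X|$ members of $R\cup C$ are mixed on $X$. This contradicts the fact that $R\cup C$ is dominating.

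(2) We first show that every $b\in L'$ with $w(b^+)\le D$ belongs to $L$. Write $b=u+Mc$ with $u\in L$ and $c\in\mathbb ZC$. Since $\|b\|_1\le2D$,
$$M\|A'c\|_\infty=\|A'b\|_\infty<M.$$
Thus $A'c=0$, and so $c\in V\cap\mathbb QC=\{0\}$.

Now let $u$ belong to the given basis of $L$. By Lemma 2.1(2), there is a walk from $u^+$ to $u^-$ with steps in $\pm B'$. Every monomial on this walk has weight at most $D$. So every member $b$ used satisfies $w(b^+)\le D$, and hence belongs to $L$.

Therefore $B'\cap L$ generates $L$. As a subfamily of $B'$, it is independent and dominating. ∎

**Proof of Theorem 1.** The case $L=0$ is trivial. Otherwise, perform the construction above, rejecting if a required split does not exist. Apply Theorem 4.1 to $L'$. By Lemma 6.1, this decides whether $L$ has a dominating basis, and produces one if it does. Fact (F1) then gives both the decision and the minimal generators. For a matrix $A$, first compute a basis of $\ker_{\mathbb Z}A$. ∎

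**Proof of Theorem 2.** The proof of Theorem 1 supplies a dominating basis, and we apply Corollary 3.5. To solve $Ax=b$ with $x\in\mathbb N^n$, first find an integer solution $u$ by Hermite reduction, rejecting if there is none. Then search for a monomial in $u+\ker_{\mathbb Z}A$. ∎
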